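\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Steiner points and Lipschitz-free $p$-spaces]{Elimination of Steiner points, and a short proof of the embedding theorem for Lipschitz-free $p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

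\begin{abstract}
Albiac and Ansorena proved that, for $0<p\le 1$ and $p$-metric spaces $\Nt\subset\Mt$, the canonical map from $\F_p(\Nt)$ into $\F_p(\Mt)$ is an isomorphic embedding whose inverse has norm at most $A^{1/p}$, where $A\approx 13983$. We give a short, self-contained proof with $A=8$. It removes the points of $\Mt\setminus\Nt$ from an expansion of a molecule one at a time, and uses only the triangle inequality and the concavity of $t^p$. We add two complements: a short derivation of their theorem on the injectivity of the envelope maps, and a proof that the best value of the universal constant $A$ is $2e$.
\end{abstract}
\maketitle

\section{Introduction}\noindent
The Lipschitz-free space over a metric space contains, canonically and isometrically, the free space over each of its subsets. This consequence of McShane's extension theorem lets one compute the norm of a molecule from its support alone, and it is used throughout the theory.

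For $0<p<1$ matters are less clear. The Lipschitz-free $p$-space $\F_p(\Mt)$ over a pointed $p$-metric space $\Mt$, introduced by Albiac and Kalton \cite{AK}, linearizes Lipschitz maps into $p$-Banach spaces, and McShane's theorem does not apply to such maps. An inclusion $0\in\Nt\subset\Mt$ still induces a linear contraction
\[
L[\Nt,\Mt;p]\colon\F_p(\Nt)\to\F_p(\Mt),
\]
but Albiac, Ansorena, C\'uth and Doucha \cite{AACD} found that it need not be an isometry. The following problem, which goes back to \cite{AK}, remained.

\begin{question}[{\cite[Question 6.2]{AACD}}]\label{qt:emb}
Must $L[\Nt,\Mt;p]$ be bounded below?
\end{question}

C\'uth and Raunig \cite{CR} reduced Question~\ref{qt:emb} to weighted trees and settled it for metric spaces. Albiac and Ansorena \cite[Theorem 3.5]{AA} then gave the complete answer: there is a universal constant $A$ such that
\begin{equation}\label{eq:main}
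\norm{\mu}_{\F_p(\Nt)}\le A^{1/p}\norm{L[\Nt,\Mt;p](\mu)}_{\F_p(\Mt)},\quad \mu\in\F_p(\Nt),
\end{equation}
for all $0<p\le1$ and all pointed $p$-metric spaces $0\in\Nt\subset\Mt$. The value they state is $A\approx13983$. Their theorem has since become a basic tool in the subject (see \cite{AAC}).

The proof in \cite{AA}, the only one we are aware of, starts from the reduction in \cite{CR} and the bound of Lang and Schlichenmaier \cite{LS} on the Nagata dimension of trees. Developing methods of B\'{\i}ma \cite{Bima}, it goes on to construct Whitney covers, partitions of unity, and an extension operator with values in vector-valued $L_p$-spaces.

In this note we prove \eqref{eq:main} in the same generality, with $A=8$, and without any of these ingredients. We regard an expansion of a molecule as a finite graph. Its vertices outside $\Nt$ are called \emph{Steiner points}, and the task is to get rid of them. Two ideas suffice.

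\begin{itemize}[leftmargin=*]
\item\textbf{Cancellation of cycles.} By concavity, a cycle can be broken at no cost. So we may assume that some Steiner point is adjacent to at most one other. This device is classical in the theory of networks with concave costs initiated by Gilbert \cite{Gilbert} (see \cite{BCM}). For Lipschitz-free $p$-spaces, the sufficiency of trees is due to C\'uth and Raunig \cite[Theorem 2.2]{CR}.

\item\textbf{A surcharge on Steiner points.} We multiply the cost of an edge by $1$, $4$ or $8$, according to whether none, one or both of its endpoints lie outside $\Nt$. A Steiner point as above can then be merged with its Steiner neighbor or with a point of $\Nt$ without raising the total cost.
\end{itemize}

The principle that the inner vertices of a tree are dispensable up to a constant factor is known in other forms. Examples are Matou\v{s}ek's extension theorem for Banach-valued Lipschitz maps on trees \cite{Mat} and Gupta's theorem on removing Steiner points from tree metrics \cite{Gupta}, where the constant is also $8$. We use neither result.

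The embedding theorem was applied in \cite{AA} to a second problem. If $0<p<q\le1$ and $\Mt$ is a pointed $q$-metric space, the identity on molecules extends to a contraction $J_{p,q}[\Mt]\colon\F_p(\Mt)\to\F_q(\Mt)$, called the envelope map.

\begin{question}[{see \cite[Remark 4.22]{AACD}}]\label{qt:env}
Does $J_{p,q}[\Mt]$ always have trivial kernel?
\end{question}

The answer is positive, by \cite{AAenv} for $q=1$ and by \cite{AA} in general. We include a shortened version of the argument of \cite{AA}.

The note is arranged as follows. Section~\ref{sect:exp} recalls the formula for the norm and shows how to cancel cycles, and Section~\ref{sect:emb} answers Question~\ref{qt:emb}. These two sections contain the whole proof of the embedding theorem, and the rest are complements. Section~\ref{sect:env} deals with Question~\ref{qt:env}, and in Section~\ref{sect:sharp} we show that the least universal constant in \eqref{eq:main} is $2e$.

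\subsection*{Terminology}
Vector spaces are real, and $0<p\le1$. We say that $(\Mt,d)$ is a $p$-metric space if
\[
\rho:=d^p
\]
is a metric. The base point is denoted by $0$. The space $\Pt(\Mt)$ of \emph{molecules} is the vector space with basis $(\delta(x))_{x\in\Mt\setminus\{0\}}$, and $\delta(0)=0$. If $0\in\Nt\subset\Mt$, we view $\Pt(\Nt)$ as a subspace of $\Pt(\Mt)$. Graphs may have loops and parallel edges. A loop, or a pair of parallel edges, counts as a cycle.

\section{Expansions of molecules as graphs}\label{sect:exp}\noindent
The space $\F_p(\Mt)$ is the completion of $\Pt(\Mt)$ under
\[
\Big\lVert\sum_x a_x\delta(x)\Big\rVert_{\F_p(\Mt)}=\sup\Big\lVert\sum_x a_xf(x)\Big\rVert,
\]
where $f$ runs over the $1$-Lipschitz maps from $\Mt$ into $p$-normed spaces with $f(0)=0$. The operator $L[\Nt,\Mt;p]$ is the continuous extension of the inclusion of $\Pt(\Nt)$ into $\Pt(\Mt)$.

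An \emph{expansion} in $\Mt$ of a molecule $\mu$ is a finite family $E=(a_j,x_j,y_j)_{j\in F}$ in $\RR\times\Mt\times\Mt$ such that
\[
\mu=\sum_{j\in F}a_j\big(\delta(x_j)-\delta(y_j)\big).
\]
We think of $E$ as a graph whose $j$th edge joins $x_j$ to $y_j$. Given a symmetric function $c\colon\Mt\times\Mt\to[0,\infty)$, we put
\[
c(E)=\sum_{j\in F}\abs{a_j}^pc(x_j,y_j).
\]
Replacing $(a_j,x_j,y_j)$ with $(-a_j,y_j,x_j)$ changes neither $\mu$ nor $c(E)$, so edges can be oriented as we please. We have the standard formula (see \cite{AACD})
\begin{equation}\label{eq:norm}
\norm{\mu}_{\F_p(\Mt)}^p=\inf\{\rho(E)\colon E\text{ is an expansion of $\mu$ in }\Mt\}.
\end{equation}
Indeed, ``$\le$'' is the $p$-triangle inequality. Conversely, the $p$th root of the infimum is a $p$-seminorm on $\Pt(\Mt)$ for which $\delta$ is $1$-Lipschitz. After factoring out its kernel, we can take $f=\delta$ in the supremum.

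\begin{lemma}\label{lem:cycle}
Let $c\colon\Mt\times\Mt\to[0,\infty)$ be symmetric, and let $Z$ be a cycle in an expansion $E$ of $\mu$. By changing coefficients and deleting one edge of $Z$, we can obtain an expansion $E'$ of $\mu$ with $c(E')\le c(E)$.
\end{lemma}

\begin{proof}
Orient $Z$ cyclically, so that $\sum_{j\in Z}(\delta(x_j)-\delta(y_j))=0$. For any $t\in\RR$, replacing $a_j$ with $a_j-t$ for all $j\in Z$ gives another expansion of $\mu$. The function
\[
g(t)=\sum_{j\in Z}\abs{a_j-t}^pc(x_j,y_j)
\]
is nonincreasing to the left of the set $\{a_j\colon j\in Z\}$, nondecreasing to its right, and concave between any two consecutive points of it. Hence $g(a_k)\le g(0)$ for some $k\in Z$. Take $t=a_k$ and delete the $k$th edge, whose coefficient is now zero.
\end{proof}

\section{Canonical embeddings via elimination of Steiner points}\label{sect:emb}\noindent
This is all the preparation that the main theorem requires.

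\begin{theorem}\label{thm:main}
Let $0<p\le1$, let $\Mt$ be a pointed $p$-metric space, and let $0\in\Nt\subset\Mt$. Then $L=L[\Nt,\Mt;p]$ is an isomorphic embedding with $\norm{L^{-1}}\le8^{1/p}$.
\end{theorem}

\begin{proof}
Let $E_0$ be an expansion in $\Mt$ of a molecule $\mu\in\Pt(\Nt)$. By \eqref{eq:norm} and the density of molecules, it suffices to find an expansion $E$ of $\mu$ in $\Nt$ with $\rho(E)\le8\rho(E_0)$. Set
\[
c(x,y)=\begin{cases}
\rho(x,y)&\text{if both $x$ and $y$ belong to }\Nt,\\
4\rho(x,y)&\text{if exactly one of them does},\\
8\rho(x,y)&\text{if neither does}.
\end{cases}
\]
Among the expansions $E=(a_j,x_j,y_j)_{j\in F}$ of $\mu$ in $\Mt$ with $c(E)\le c(E_0)$, choose one that minimizes the integer
\[
n(E)=\abs{\{j\in F\colon x_j\notin\Nt\}}+\abs{\{j\in F\colon y_j\notin\Nt\}}.
\]
If $n(E)=0$ we are done, for then $\rho(E)=c(E)\le c(E_0)\le8\rho(E_0)$.

Suppose that $n(E)>0$. The vertices of $E$ outside $\Nt$, with the edges between them, form a nonempty finite graph. By Lemma~\ref{lem:cycle} and minimality this graph has no cycles, so it has a vertex $v$ of degree at most one. Orient all the edges of $E$ at $v$ away from $v$. They consist of edges $(a_j,v,y_j)$, $j\in I$, with $y_j\in\Nt$, and at most one further edge $(a,v,v')$, with $v'\notin\Nt\cup\{v\}$. Put
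\[
W=\sum_{j\in I}\abs{a_j}^p,\qquad w=\abs{a}^p,
\]
with $w=0$ if there is no further edge.

Since $v\notin\Nt$, the coefficient of $\delta(v)$ in $\mu$ is zero. That is, the coefficients of the edges at $v$ add up to zero. Therefore, replacing $v$ with any point $z\in\Mt$ in all these edges yields another expansion $E_z$ of $\mu$.

\smallskip\noindent\emph{Case 1: $W<2w$.} Then $w>0$, so $v'$ exists. Let $\ell=\rho(v,v')$. We have
\[
c(v',y_j)-c(v,y_j)\le4\ell\quad(j\in I),\qquad c(v',v')-c(v,v')=-8\ell.
\]
Hence
\[
c(E_{v'})-c(E)\le4\ell W-8\ell w\le0.
\]
Deleting the loop $(a,v',v')$ from $E_{v'}$ leaves an expansion $E'$ of $\mu$ with $c(E')\le c(E)$ and $n(E')=n(E)-2$. This contradicts minimality.

\smallskip\noindent\emph{Case 2: $W\ge2w$.} Let $u$ be a point nearest to $v$ in the finite subset $\{0\}\cup\{y_j\colon j\in I\}$ of $\Nt$, and let $\ell=\rho(v,u)$. For $j\in I$,
\[
c(u,y_j)-c(v,y_j)=\rho(u,y_j)-4\rho(v,y_j)\le\ell-3\rho(v,y_j)\le-2\ell,
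\]
and, if $v'$ exists,
\[
c(u,v')-c(v,v')=4\rho(u,v')-8\rho(v,v')\le4\ell.
\]
Hence
\[
c(E_u)-c(E)\le-2\ell W+4\ell w\le0.
\]
Since $u\in\Nt$, we have $n(E_u)<n(E)$, which again contradicts minimality.
\end{proof}

\section{Injectivity of the envelope maps}\label{sect:env}\noindent
We keep the plan of \cite[Section 4]{AA}, which is to pass from $\Mt$ to finite-dimensional spaces and from there to $L_q$-spaces with values in free spaces over grids. Using finite grids and a single random shift makes Schauder decompositions and $\mathcal{L}_\infty$-spaces unnecessary.

Recall that a Lipschitz map $f$ from $\Mt$ into a $p$-Banach space with $f(0)=0$ has a linearization on $\F_p(\Mt)$ of norm $\Lip(f)$. If $f$ is a pointed Lipschitz map between $p$-metric spaces, $L[f;p]$ denotes the induced operator between their free $p$-spaces.

\begin{lemma}\label{lem:zero}
Let $\XX$ be a $p$-Banach space, $\mu\in\XX$, and $C>0$. Suppose that for each $\nu$ in a dense subset of $\XX$ there is a linear contraction $T$ from $\XX$ into some $p$-Banach space with $T(\mu)=0$ and $\norm{\nu}\le C\norm{T(\nu)}$. Then $\mu=0$.
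\end{lemma}

\begin{proof}
We have $\norm{\nu}\le C\norm{T(\nu-\mu)}\le C\norm{\nu-\mu}$. Let $\nu$ tend to $\mu$.
\end{proof}

\begin{theorem}[\cite{AA}]
Let $0<p\le q\le1$. For every pointed $q$-metric space $(\Mt,d)$, the map $J_{p,q}[\Mt]$ is injective.
\end{theorem}

\begin{proof}
We first treat the cube $Q=[-m,m]^n$, $m,n\in\NN$, with the $q$-metric $\abs{x-y}_1^{1/q}$ and the origin as base point. Given $k\in\NN$, let $G_k=Q\cap k^{-1}\ZZ^n$ and $\YY=\F_p(G_k)$. For $0\le t<1$, the map
\[
g_t(x)=\big(k^{-1}\lfloor kx_i+t\rfloor\big)_{i=1}^n
\]
sends $Q$ into $G_k$ and fixes each point of $G_k$. The floor function is monotone and $\int_0^1\lfloor s+t\rfloor\,dt=s$ for all $s\in\RR$, so
\[
\int_0^1\abs{g_t(x)-g_t(y)}_1\,dt=\abs{x-y}_1.
\]
Thus $\tau(x)(t)=\delta(g_t(x))$ defines a pointed $1$-Lipschitz map $\tau$ from $Q$ into $L_q([0,1),\YY)$. This is a $p$-Banach space by Minkowski's inequality in $L_{q/p}$, so $\tau$ linearizes to a contraction $T$ on $\F_p(Q)$. If $\nu\in\Pt(G_k)$, then $T(\nu)$ is the constant function $\nu$, whence
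\[
\norm{\nu}_{\F_p(Q)}\le\norm{\nu}_{\YY}=\norm{T(\nu)}.
\]
Since $\YY$ is finite-dimensional, its $p$-norm is equivalent to a norm, and so $L_q([0,1),\YY)$ has an equivalent $q$-norm. Therefore $\tau$ also has a bounded linearization $S$ on $\F_q(Q)$, and $T=S\circ J_{p,q}[Q]$ vanishes on $\Ker J_{p,q}[Q]$. As $\bigcup_k\Pt(G_k)$ is dense in $\F_p(Q)$, Lemma~\ref{lem:zero} shows that $J_{p,q}[Q]$ is injective. The same is then true for the Lipschitz equivalent $q$-metric $\abs{x-y}_\infty^{1/q}$, which we use on cubes from now on.

In the general case, let $\mu\in\Ker J_{p,q}[\Mt]$ and $\nu\in\Pt(\Mt)$. Choose a finite set $\Nt=\{u_1,\dots,u_n\}$ containing $0$ with $\nu\in\Pt(\Nt)$, and an integer $m>\max_id^q(0,u_i)$. Let $f\colon\Mt\to Q=[-m,m]^n$ be the map whose $i$th coordinate is $d^q(x,u_i)-d^q(0,u_i)$ truncated to $[-m,m]$. It is pointed, $1$-Lipschitz, and isometric on $\Nt$. By Theorem~\ref{thm:main} applied to $f(\Nt)\subset Q$,
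\[
\norm{\nu}_{\F_p(\Mt)}\le\norm{\nu}_{\F_p(\Nt)}\le8^{1/p}\norm{L[f;p](\nu)}_{\F_p(Q)}.
\]
Moreover, $J_{p,q}[Q]\circ L[f;p]=L[f;q]\circ J_{p,q}[\Mt]$, so $L[f;p](\mu)=0$ by the case of cubes. Lemma~\ref{lem:zero} gives $\mu=0$.
\end{proof}

\section{The optimal universal constant}\label{sect:sharp}\noindent
The constant $8$ is not far from the best one. To find the latter, we move all Steiner points at once by means of a randomly shifted logarithmic scale, a familiar device in approximation algorithms. The closest result we know is Kovalev's theorem \cite{Kov} that $2e$ is the sharp absolute Lipschitz retract constant for hyperspaces of convex sets, which he relates to extension problems on finite trees. The logarithmic increment and the integral in our upper estimate also occur in \cite[Section 2]{Kov}, and his extremal examples are likewise built on full trees.

\begin{theorem}
The least constant $A$ such that \eqref{eq:main} holds for all $0<p\le1$ and all pointed $p$-metric spaces $0\in\Nt\subset\Mt$ is $2e$.
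\end{theorem}

\begin{proof}
\emph{Upper estimate.} By \eqref{eq:norm} and Lemma~\ref{lem:cycle}, it suffices to show that $\norm{\mu}_{\F_p(\Nt)}^p\le2e\rho(E)$ whenever $E$ is an expansion in $\Mt$ of $\mu\in\Pt(\Nt)$ without cycles. Let $\Nt_0$ consist of $0$ and the vertices of $E$ in $\Nt$, so that $\mu\in\Pt(\Nt_0)$. The other vertices span a forest $G$, and we choose a root in each of its components. For $x\in G$, let $\pi(x)$ be a point of $\Nt_0$ nearest to $x$, and put $h(x)=\rho(x,\pi(x))>0$. Define $\varphi$ on $G$ by $\varphi=0$ at the roots and
\[
\varphi(y)-\varphi(x)=\log\Big(1+\frac{\rho(x,y)}{h(y)}\Big)\quad\text{if $y$ is a child of $x$}.
\]
For such $x$, $y$ and any $u\in\Nt_0$, the inequality $h(y)\le\rho(u,y)$ gives
\begin{equation}\label{eq:step}
\rho(u,x)\le\rho(u,y)+\rho(x,y)\le e^{\varphi(y)-\varphi(x)}\rho(u,y).
\end{equation}

Given $t\in[0,1)$ and $x\in G$, let $z$ be the first vertex on the path from the root to $x$ with $\lfloor\varphi(z)+t\rfloor=\lfloor\varphi(x)+t\rfloor$, and set $r_t(x)=\pi(z)$. Let $r_t$ be the identity on $\Nt_0$. If $s$ is the fractional part of $\varphi(x)+t$, then $\varphi(x)-\varphi(z)\le s$. Iterating \eqref{eq:step}, we get
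\begin{equation}\label{eq:ret}
\rho(u,r_t(x))\le\rho(u,z)+h(z)\le2\rho(u,z)\le2e^s\rho(u,x),\quad u\in\Nt_0.
\end{equation}
We claim that, if $x$ and $y$ are the endpoints of an edge of $E$,
\begin{equation}\label{eq:avg}
\int_0^1\rho(r_t(x),r_t(y))\,dt\le2e\rho(x,y).
\end{equation}
This is trivial if both lie in $\Nt_0$, and follows from \eqref{eq:ret} if exactly one does. Otherwise, say that $y$ is a child of $x$, and put $\Delta=\varphi(y)-\varphi(x)$. If $s<1-\Delta$, then $r_t(y)=r_t(x)$. If not, $r_t(y)=\pi(y)$, and \eqref{eq:ret} and \eqref{eq:step} with $u=\pi(y)$ yield $\rho(r_t(x),r_t(y))\le2e^{s+\Delta}h(y)$. Since $t\mapsto s$ preserves Lebesgue measure on $[0,1)$, the integral in \eqref{eq:avg} is at most
\[
\int_{1-\Delta}^12e^{s+\Delta}h(y)\,ds=2e(e^\Delta-1)h(y)=2e\rho(x,y).
\]
This proves the claim. Applying $r_t$ to all endpoints turns $E$ into an expansion $E_t$ of $\mu$ in $\Nt$, and $\int_0^1\rho(E_t)\,dt\le2e\rho(E)$ by \eqref{eq:avg}.

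\smallskip\noindent\emph{Lower estimate.} Fix $0<p<1$ and $n\ge2$, and put $\varepsilon=1-p$. Let $\Mt$ be the vertex set of the complete binary tree with $2^n$ leaves, and let $\Nt$ be the set of leaves, one of which is the base point. The set of leaves below a vertex will be called a \emph{block}, and the vertex has \emph{level} $k$ if its block has $2^k$ elements. Let $d$ be the path metric for which each vertex of level $k\ge1$ is at distance $2^{k\varepsilon/p}$ from the leaves below it. Consider $\mu=\sum_{x\in\Nt}\delta(x)$.

Join each vertex of level $k<n$ to its parent with coefficient $2^k$, and join the top vertex to $0$ with coefficient $2^n$. This is an expansion of $\mu$ in $\Mt$. Each level $1\le k<n$ costs $2^n(2^{\varepsilon/p}-1)^p$, while levels $0$ and $n$ cost $2^{n+\varepsilon}$ and $2^n$. Thus
\begin{equation}\label{eq:up}
\norm{\mu}_{\F_p(\Mt)}^p\le2^n\big((n-1)(2^{\varepsilon/p}-1)^p+3\big).
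\end{equation}

Now let $(a_j,x_j,y_j)_{j\in F}$ be an expansion of $\mu$ in $\Nt$. We may assume that $a_j>0$ and $x_j\ne y_j$. If $m_j$ is the size of the smallest block containing $x_j$ and $y_j$, then $\rho(x_j,y_j)=2^pm_j^\varepsilon$. Let $B$ be a block of size $2^k$ with $0\notin B$. Adding up the coefficients of $\mu$ over $B$ shows that the sum of the $a_j$ with $x_j\in B$ and $y_j\notin B$ is at least $2^k$. This remains true with $\min\{a_j,2^k\}$ in place of $a_j$. Summing over all such blocks,
\[
(n-1)2^n\le\sum_{k=0}^{n-1}(2^n-2^k)\le\sum_{j\in F}\ \sum_{k\ge0,\ 2^k<m_j}\min\{a_j,2^k\}.
\]
Fix $j$ and let $b=\min\{a_j,m_j\}$. In the inner sum, the terms with $2^k\le b$ add up to at most $2b$. The others equal $b$, and there are at most $\log_2(m_j/b)$ of them. Since $\log t\le t^\varepsilon/(e\varepsilon)$ for $t>0$, the inner sum is at most
\[
b\log_2\frac{4m_j}{b}\le\frac{4^\varepsilon b^pm_j^\varepsilon}{e\varepsilon\log2}\le\frac{4^\varepsilon}{2^pe\varepsilon\log2}\,a_j^p\rho(x_j,y_j).
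\]
Hence $\norm{\mu}_{\F_p(\Nt)}^p\ge(n-1)2^n\,2^p4^{-\varepsilon}e\varepsilon\log2$. Comparing with \eqref{eq:up} and letting $n\to\infty$, we see that any constant $A$ in \eqref{eq:main} satisfies
\[
A\ge\frac{2^p4^{-\varepsilon}e\,\varepsilon\log2}{(2^{\varepsilon/p}-1)^p}.
\]
The right-hand side tends to $2e$ as $p\to1^-$.
\end{proof}

The theorem concerns all exponents at once. We do not determine the best constant for a fixed $p<1$.

\begin{thebibliography}{99}
\bibitem{AA} F. Albiac and J. L. Ansorena, \emph{Lipschitz extensions into $p$-Banach spaces, and canonical embeddings of Lipschitz-free $p$-spaces for $0<p<1$}, arXiv:2603.28193 (2026).

\bibitem{AAenv} F. Albiac and J. L. Ansorena, \emph{On Banach envelopes and duals of Lipschitz free $p$-spaces for $0<p<1$}, Proc. Amer. Math. Soc. \textbf{154} (2026), 3319--3328.

\bibitem{AAC} F. Albiac, J. L. Ansorena, and M. C\'uth, \emph{Structural consequences of the Schur $p$-property for Lipschitz-free $p$-spaces}, arXiv:2609.10747 (2026).

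\bibitem{AACD} F. Albiac, J. L. Ansorena, M. C\'uth, and M. Doucha, \emph{Lipschitz free $p$-spaces for $0<p<1$}, Israel J. Math. \textbf{240} (2020), 65--98.

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Lipschitz structure of quasi-Banach spaces}, Israel J. Math. \textbf{170} (2009), 317--335.

\bibitem{BCM} M. Bernot, V. Caselles, and J.-M. Morel, \emph{Optimal transportation networks: models and theory}, Lecture Notes in Math., vol. 1955, Springer, 2009.

\bibitem{Bima} J. B\'{\i}ma, \emph{Nagata dimension and Lipschitz extensions into quasi-Banach spaces} (2025).

\bibitem{CR} M. C\'uth and T. Raunig, \emph{Canonical embedding of Lipschitz-free $p$-spaces}, Banach J. Math. Anal. \textbf{18} (2024); arXiv:2311.02920.

\bibitem{Gilbert} E. N. Gilbert, \emph{Minimum cost communication networks}, Bell System Tech. J. \textbf{46} (1967), 2209--2227.

\bibitem{Gupta} A. Gupta, \emph{Steiner points in tree metrics don't (really) help}, Proc. 12th ACM--SIAM Symposium on Discrete Algorithms, 2001, 220--227.

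\bibitem{Kov} L. V. Kovalev, \emph{Sharp Lipschitz retraction constants for hyperspaces of convex sets}, arXiv:2612.09350 (2026).

\bibitem{LS} U. Lang and T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), no.~58, 3625--3655.

\bibitem{Mat} J. Matou\v{s}ek, \emph{Extension of Lipschitz mappings on metric trees}, Comment. Math. Univ. Carolin. \textbf{31} (1990), 99--104.
\end{thebibliography}
\end{document}
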